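# Quantum linear solvers for quantum chemistry: provable exponential quantum advantage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum linear solvers (QLSs) have been proposed as a route to exponential advantage for the linearized coupled cluster (LCC) equations. The evidence so far consists of numerical fits of the condition number $\kappa$ and comparisons with particular classical solvers. We prove separations against all classical algorithms, and we determine how $\kappa$ scales. Our main tool is that every two-body Hamiltonian with the symmetries of real Coulomb integrals is, up to a constant and an arbitrarily small error, the Coulomb Hamiltonian of spin-polarized electrons in a contracted Gaussian basis. For LCC matrices of dimension $N$ with $\kappa=\mathrm{polylog}(N)$, we obtain three results. (i) With oracle access, estimating the LCC singles and doubles energy takes $\mathrm{polylog}(N)$ quantum gates but $N^{1-\xi}$ classical queries, for any fixed $\xi>0$. This is unconditional. (ii) With explicit integrals and growing excitation rank, the problem is BQP-complete, so the advantage survives all input and output costs. (iii) At fixed large rank, a classical $N^{1-\xi}$-time algorithm would speed up the simulation of general quantum circuits by an exponential factor. These worst-case instances use engineered bases. For a fixed molecule whose $n_v$ virtual orbitals stay within a bounded radius, we prove instead that $\kappa\ge c\,n_v^{2/3}$ in both single- and multi-reference LCC, which rules out polylogarithmic growth.

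## I. Introduction

Electronic structure is among the main intended uses of fault-tolerant quantum computers, but exponential advantage for it has been difficult to establish [1]. One approach is to accelerate an approximate method that chemists already use. The LCC method is a natural candidate. Its amplitudes solve a linear system and its energy is a single overlap, so it fits the Harrow-Hassidim-Lloyd (HHL) and Childs-Kothari-Somma (CKS) algorithms [2–4].

Tsemo, Sugisaki, Bhattacharjee and Prasannaa [5] recently extended this framework to internally contracted multi-reference LCC (icMRLCC). They found approximately polylogarithmic growth of $\kappa$ for most sampled systems, and inferred a runtime ratio of nearly $N$ between conjugate gradient and CKS. Chen and Chan [6] obtained polynomial speed-ups for LCC, including data loading, relative to classical sparse methods. Both works compare upper bounds, and conditioning and data access can undo such comparisons [7]. Two questions therefore remain. Is there an advantage over *every* classical algorithm? And how does $\kappa$ scale asymptotically?

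We answer the first question affirmatively in the worst case. Below, $n$ is the number of spin-orbitals and $\mathfrak E$ is the excitation rank. In all three regimes, $\kappa=\mathrm{polylog}(N)$.

| Regime | Quantum cost | Classical cost | Assumption |
|---|---|---|---|
| $\mathfrak E=2$, oracle access (Theorem 5) | $\mathrm{polylog}(N)$ | at least $N^{1-\xi}$ queries | none |
| Growing $\mathfrak E$, explicit input (Theorem 6) | $\mathrm{poly}(n)$ | superpolynomial in $n$ | BQP $\neq$ BPP |
| Fixed large $\mathfrak E$, explicit input (Theorem 7) | $N^{O(1/\mathfrak E)}$ | at least $N^{1-\xi}$ | no exponential saving in circuit simulation |

For the second question, Theorem 1 expresses the largest eigenvalue of the LCC matrix through one-electron kinetic integrals. It gives $\kappa\ge c\,n_v^{2/3}$ for spatially confined bases.

Hardness is known for generic sparse linear systems [2, 8–10]. Those results do not cover LCC matrices, which come from a two-body Coulomb operator and a Hartree-Fock (HF) reference. Ground state energies are QMA-hard in a fixed basis [11] and in the continuum [12], and guided spin and Hubbard problems are BQP-complete [13–15]. To our knowledge, no hardness result was known for the LCC energy.

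We build on several earlier ideas. O'Gorman *et al.* [11] used orbitals composed of well-separated Gaussians to realize Hubbard models. Our Theorem 2 realizes arbitrary two-body interactions, using an isometry reminiscent of isometric tensor hypercontraction [16]. Our clock is Feynman's [17], in the cyclic form of Janzing and Wocjan [18]. The query bound rests on the Forrelation theorem of Bansal and Sinha [19].

Section II sets up the equations, and Section III treats $\kappa$. Section IV encodes quantum circuits in LCC matrices, and Section V derives the separations. We conclude in Section VI.

## II. Theory

### A. Linearized coupled cluster equations

Consider $\eta$ electrons and nuclei of total charge $Z$, in atomic units. The Hamiltonian is $H=K+V$, where $K=-\frac12\sum_i\Delta_i$ and $V$ is the Coulomb energy. We restrict it to $n$ orthonormal spin-orbitals of finite kinetic energy. Of these, $n_v$ are virtual and the rest are internal (occupied, or core and active).

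*a. Amplitude equations.* The reference $\psi_0$ is built from internal orbitals and has energy $E_0$. Fix $2\le\mathfrak E\le\eta$. Let $Q$ project onto the $N$-dimensional space $\mathcal X\perp\psi_0$ of excitations of $\psi_0$ of ranks $1,\dots,\mathfrak E$. Following Ref. [5],

$$
\boxed{A=Q(H-E_0)Q,\qquad \vec b=-QH\psi_0,\qquad E_{\rm corr}=-\vec b^{\,\dagger}A^{-1}\vec b.}\tag{1}
$$

This covers single-reference LCC, where $\psi_0$ is a determinant $\Phi$, and the icMRLCC equations of Ref. [5]. The case $\mathfrak E=2$ is called LCCSD. The condition number $\kappa$ is the ratio of the extreme singular values on $\mathcal X$.

*b. The connected form.* Ref. [6] stresses that LCC is properly defined through the commutator $[H,\hat T]$ with the cluster operator. For a determinant reference, let $B$ be the sum of single and double excitation operators with $B\Phi=(H-E_0)\Phi$. Excitation operators commute, so $\hat TH\Phi=(E_0+B)\hat T\Phi$. The commutator equations therefore replace $A$ by

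$$
A_c=Q(H-E_0-B)Q.\tag{2}
$$

For an HF reference and $\mathfrak E=2$, we have $A_c=A$. Our separations hold for both forms.

### B. Quantum linear solvers

We use the following standard facts [20, 21].

- A combination of Pauli words has a block encoding whose normalization is the 1-norm of its coefficients, with nearly linear gate count.
- A matrix with sparsity $s$ and entries at most $w$ has a block encoding with normalization $sw$, using $O(1)$ sparse-access queries.
- Suppose $A$ is block-encoded with normalization $\lambda$ and has singular values at least $\gamma$ on a subspace invariant under $A$ and $A^\dagger$. Then $A^{-1}$ can be block-encoded there with normalization $O(1/\gamma)$, using $\tilde O(\lambda/\gamma)$ calls.
- A matrix element of an operator with normalization $\lambda'$ can be estimated to additive error $\epsilon$ with $O(\lambda'/\epsilon)$ calls.

## III. Scaling of condition number

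Let $\tau$ bound the kinetic energy of every unit vector in the internal orbital space and of at least one virtual orbital. Let $\Lambda$ be the sum of the $\mathfrak E$ largest eigenvalues of the one-electron kinetic matrix on the virtual space, where $n_v\ge\mathfrak E$.

**Theorem 1.** There are constants $c,C>0$, depending only on $\eta$, $Z$ and $\tau$, such that in both single-reference LCC and icMRLCC,

$$
|\lambda_{\max}(A)-\Lambda|\le C(1+\sqrt\Lambda),\qquad \kappa\ge c\Lambda .
$$

If $n'\ge\mathfrak E$ orthonormal virtual orbitals have average mean-square distance at most $\varrho^2$ from some point, then $\Lambda\ge\mathfrak E\,n'^{2/3}/(3\varrho^2)$. In particular, if this holds for all the virtuals,

$$
\boxed{\kappa\ge c\,n_v^{2/3}/\varrho^2 .}\tag{3}
$$

*Proof.* Since $\nabla\cdot(x/|x|)=2/|x|$, integration by parts gives $\int|\phi|^2/|x-y|\,dx\le\|\phi\|\|\nabla\phi\|$. Summing over Coulomb terms and using Cauchy-Schwarz, every normalized state satisfies

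$$
|\langle V\rangle|\le c_V\sqrt{\langle K\rangle},\qquad c_V=(Z+\eta/2)\sqrt{2\eta}.\tag{4}
$$

The reference has $\langle K\rangle\le\eta\tau$, so $|E_0|\le C$.

Let $P$ project onto the internal orbitals. For a normalized $\psi\in\mathcal X$, split $\nabla_i\psi=\nabla_iP_i\psi+\nabla_i(1-P_i)\psi$. At most $\mathfrak E$ electrons are in virtual orbitals, so the triangle inequality gives

$$
\sqrt{\langle K\rangle}\le\sqrt{\eta\tau}+\sqrt\Lambda .
$$

Together with Eq. (4), this gives $\lambda_{\max}\le\Lambda+C(1+\sqrt\Lambda)$.

For the reverse bound, apply $\mathfrak E$ internal annihilators to $\psi_0$, chosen so that the result is nonzero. Then fill the top $\mathfrak E$ eigenvectors of the virtual kinetic matrix and normalize. This state lies in $\mathcal X$ and has $\langle K\rangle\ge\Lambda$. Hence $\lambda_{\max}\ge\Lambda-C(1+\sqrt\Lambda)$.

Equation (4) also gives $\lambda_{\min}\ge-c_V^2/4-E_0$. A single excitation into a virtual orbital of kinetic energy at most $\tau$ gives $\lambda_{\min}\le C$. Thus the smallest singular value of $A$ is at most $C$, even if $A$ is indefinite. It follows that $\kappa\ge\max(1,\lambda_{\max}/C)\ge c\Lambda$.

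The last claim is a Pauli-principle estimate of Li-Yau type [22]. Including spin, the oscillator $-\frac12\Delta+\frac12\omega^2|x|^2$ has $(j+1)(j+2)(j+3)/3\le\frac23(j+\frac32)^3$ eigenvalues up to $\omega(j+\frac32)$. Its $k$th eigenvalue is therefore at least $\omega(3k/2)^{1/3}$.

Let $\bar t$ be the mean kinetic energy of the $n'$ orbitals. Ky Fan's principle gives

$$
\bar t+\tfrac12\omega^2\varrho^2\ge\omega h,\qquad h=\tfrac34(3n'/2)^{1/3}.
$$

Taking $\omega=h/\varrho^2$ yields $\bar t\ge h^2/(2\varrho^2)\ge n'^{2/3}/(3\varrho^2)$. Finally, $\Lambda\ge\mathfrak E\,\bar t$. ∎

*Remark 1.* The exponent is sharp whenever $A\ge\gamma>0$ uniformly. With $d_0$ internal orbitals, choose the virtuals within the span of the lowest $n_v+d_0$ Dirichlet modes of a fixed cube. Then $\Lambda=O(n_v^{2/3})$, and so $\kappa=\Theta(n_v^{2/3})$.

*Remark 2.* For an HF reference, $\kappa(A_c)\ge c\Lambda$ as well. Here $B$ contains only double excitations, whose coefficient vector is bounded by Hardy's inequality. At fixed $\eta$ this gives $\|B\|\le C$, so singular values move by at most $C$. For closed-shell LCCSD, both test states in the proof can be chosen as pair excitations. The theorem then also holds in the totally symmetric singlet block of $C_{2v}$.

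*Remark 3.* In the model $\kappa\sim n_v^\alpha$ of Ref. [5], confined bases have $\alpha\ge2/3$. The polylogarithmic fits obtained there for up to 113 virtuals cannot persist for such bases. The HHL criterion $\alpha<\frac25(\mathfrak E-2)$ of that work then requires $\mathfrak E\ge4$. Moreover, $N=O(\kappa^{3\mathfrak E/2})$, so at fixed rank the classical solve is polynomial in $\kappa$. These statements concern the unpreconditioned matrix. If $A\ge\gamma$, Eq. (4) makes $A$ comparable to $1+K$ uniformly in the basis, as in the $H^1$ analysis of coupled cluster theory [23].

## IV. Encoding quantum circuits in LCC matrices

From here on, all spins are parallel. The Hamiltonian conserves this sector, so the LCC equations close in it.

### A. Two-body Hamiltonians from Gaussian basis sets

Let $W=\sum W_{pq,rs}|p\rangle\langle q|\otimes|r\rangle\langle s|$ be real, with the symmetries $W_{pq,rs}=W_{qp,rs}=W_{rs,pq}$ of Coulomb integrals. Write $H_W=\sum_{i<j}W^{(ij)}$ for the corresponding $\eta$-electron operator. A real symmetric one-body term $h$ can be included as $(h\otimes1+1\otimes h)/(\eta-1)$.

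**Theorem 2.** Let $|W_{pq,rs}|\le w$ with $w\ge1$, let $0<\delta<1$, and fix any nuclei. There are $n$ real contracted $s$-type Gaussians, built from $2n^4$ primitives of a common exponent $\zeta$, such that after Löwdin orthonormalization

$$
\boxed{\big\|H-H_W-\tfrac32\zeta\eta-wn^2\eta(\eta-1)\big\|\le\delta .}\tag{5}
$$

The exponent is $\zeta=O(n^{12}w^2\log(2nw/\delta))$, and the basis is computable in polynomial time.

*Proof.* Consider the $n^2$ unit vectors

$$
\mathcal D=\{e_p\}\cup\{(e_p\pm e_q)/\sqrt2:\ p<q\},
$$

and put $\Pi_u=uu^{T}$. Then $\sum_{u\in\mathcal D}\Pi_u=n\cdot1$. Also, $e_pe_q^T+e_qe_p^T$ is the difference of the two projectors associated with $p<q$. Hence

$$
W=\sum_{u,v\in\mathcal D}w_{uv}\,\Pi_u\otimes\Pi_v,\qquad w_{uv}=w_{vu},
$$

where each $w_{uv}$ is, up to sign, a single entry of $W$.

For every ordered pair $(u,v)$, place two normalized primitives $\chi_\mu\propto e^{-\zeta|x-R_\mu|^2}$ at a distance $r_{uv}$ given by

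$$
1/r_{uv}=2n^6(w_{uv}+2w).\tag{6}
$$

These distances lie between $\rho=1/(6n^6w)$ and 1. Put the pairs along a line, with gaps of at least $d\ge1$, starting a distance $d$ beyond all the nuclei.

Let $F$ be the $2n^4\times n$ matrix whose rows for the pair $(u,v)$ are $u^T/\sqrt{2n^3}$ and $v^T/\sqrt{2n^3}$. Then $F^TF=1$. The basis functions are $\sum_\mu F_{\mu p}\chi_\mu$.

*Ideal integrals.* Suppose first that distinct primitives do not overlap, that different pairs do not interact, and that the nuclei have no effect. The kinetic matrix is then $\frac32\zeta\cdot1$. The repulsion is $J_0=2\sqrt{\zeta/\pi}$ within one primitive and $1/r_{uv}$ between partners.

Compress the repulsion with $F\otimes F$. The $J_0$ terms become multiples of $\Pi_u\otimes\Pi_u$. These project onto the symmetric vectors $u\otimes u$, so they vanish on antisymmetric states. The partner terms give

$$
\sum_{u,v}\frac{\Pi_u\otimes\Pi_v+\Pi_v\otimes\Pi_u}{4n^6r_{uv}}=W+2wn^2\cdot1 .
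$$

Thus Eq. (5) holds with zero error for the ideal integrals.

*True integrals.* For primitives at distance $r$, the overlap is $S_{\mu\nu}=e^{-\zeta r^2/2}$ and the kinetic integral is $\frac\zeta2(3-\zeta r^2)S_{\mu\nu}$. The repulsion integrals are

$$
(\mu\nu|\mu'\nu')=S_{\mu\nu}S_{\mu'\nu'}\,\mathrm{erf}(\sqrt\zeta R)/R,
$$

where $R$ is the distance between the two midpoints [24]. Nuclear attraction integrals are at most $Z/d$ in magnitude. For $\zeta\rho^2\ge1$, every primitive integral therefore differs from its ideal value by at most

$$
\epsilon_1=O\big(\zeta e^{-\zeta\rho^2/4}+(Z+1)/d\big).
$$

The contracted overlap matrix is $1+O(n^4\epsilon_1)$ in norm, and so is its inverse square root. The ideal one- and two-particle operators have norm $O(\zeta)$. Orthonormalization thus leaves an error $O(n^8\zeta\epsilon_1)$ in these operators, and $O(n^{10}\zeta\epsilon_1)$ in $H$.

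Take $\zeta=C\rho^{-2}\log(2nw/\delta)$ and $d=Cn^{10}\zeta(Z+1)/\delta$, with $C$ a large absolute constant. The error is then at most $\delta/2$. Rounding the parameters to polynomially many bits costs at most another $\delta/2$. ∎

### B. From circuits to correlation energies

Call a gate *admissible* if it squares to the identity and is a real combination of tensor products of $1$, $\sigma_x$ and $\sigma_z$. Across any division of the qubits, such a gate is a sum of products of real symmetric matrices. Hadamard, controlled-Hadamard, CNOT, Toffoli and all diagonal $\pm1$ gates are admissible.

**Theorem 3.** Let $\eta\ge\mathfrak E\ge2$ and $m\ge3$, and let $\theta>0$ be smaller than a suitable absolute constant. Consider a circuit of $\ell\ge1$ admissible gates on $\mathfrak Em$ qubits. If $\mathfrak E>2$, assume that each gate acts on at most three qubits. Let $p_{\rm acc}$ be the probability that the output qubit reads 1 on the all-zero input.

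There are an integer $L=O(\ell)$, a Hamiltonian $H_W$ with $w=2\eta^2$ on

$$
n=1+(L+\mathfrak E-1)2^m+\eta-\mathfrak E
$$

orbitals, and a determinant $\Phi$ with the following properties. Put $\gamma=L^{-2}$ and $g=\theta\gamma$.

(a) $\Phi$ is the unique global HF minimizer.

(b) $A$ is positive definite. Both $A$ and $A_c$ have singular values $\Omega(\gamma)$ and $\kappa=O(\eta^4L^2)$.

(c) For both $A$ and $A_c$,

$$
\boxed{E_{\rm corr}=-g^2\big[(1-p_{\rm acc})G_++p_{\rm acc}G_-\big]\big(1+O(\theta)\big),}\tag{7}
$$

where $G_\pm$ depend only on $L$, with $L\le G_+\le\frac{13}{12}L$ and $\frac15\le G_-\le\frac14L$.

(d) Statements (b) and (c) also hold for the Coulomb Hamiltonian in a Gaussian basis computable in time $\mathrm{poly}(n,\log(1/\theta))$. The reference may be $\Phi$ or any exact global HF minimizer in that basis.

*Proof.* *Step 1: the gate sequence.* Divide the qubits into groups $0,\dots,\mathfrak E-1$ of size $m$. By swapping qubits into group 0 and back, at three CNOTs per swap, we may assume that each gate touches group 0 and at most one other group.

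Let $\psi_{\rm in}$ be the string whose only 1 is the first bit of group 1. Prepend $\sigma_x$ on that bit, so that the circuit starts from $\psi_{\rm in}$. Let $U_0,\dots,U_{L-1}$ be the resulting gates, then $\sigma_z$ on the output qubit, then the same gates in reverse order. We have $L\ge3$. The product $\mathcal R=U_{L-1}\cdots U_0$ is a reflection, and $\psi_{\rm in}$ has weight $p_{\rm acc}$ in its $-1$ eigenspace.

*Step 2: the Hamiltonian.* Divide the orbitals into $\eta$ registers.

- Register 0 has an orbital $o_0$ and orbitals $(t,x)$, with $t\in\mathbb Z_L$ and $x\in\{0,1\}^m$.
- For $1\le j<\mathfrak E$, register $j$ has orbitals $x\in\{0,1\}^m$, and $o_j=0^m$.
- Each remaining register has a single spectator orbital $o_j$.

The determinant $\Phi$ occupies all the $o_j$.

Partition $\mathbb Z_L$ into sets $\mathcal T_1,\dots,\mathcal T_{\mathfrak E-1}$ such that, for $t\in\mathcal T_j$, the gate $U_t$ acts within groups 0 and $j$. On one electron in register 0 and one in register $j$, define

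$$
\begin{aligned}
Y_j={}&|o_0\rangle\langle o_0|\otimes(1-|o_j\rangle\langle o_j|)
+\delta_{j1}(2+\gamma)(1-|o_0\rangle\langle o_0|)\otimes1\\
&-\sum_{t\in\mathcal T_j}\big(|t+1\rangle\langle t|+|t\rangle\langle t+1|\big)\otimes U_t .
\end{aligned}
$$

Then $\|Y_j\|\le5$. Let $\hat Y_j$ be the corresponding two-body operator, and let $\hat n_j$ count the electrons in register $j$. Let $v_0$ be the orbital $(0,0^m)$ of register 0, and let $v_1$ be the orbital $10^{m-1}$ of register 1. Set

$$
H_0=\sum_{j=1}^{\mathfrak E-1}\hat Y_j+\eta^2\sum_{j=0}^{\eta-1}\hat n_j(\hat n_j-1),\qquad
X=\prod_{j=0,1}\big(a^\dagger_{v_j}a_{o_j}+a^\dagger_{o_j}a_{v_j}\big),
$$

and $H_W=H_0+gX$. Each term is a sum of products of real symmetric matrices, so $W$ has the required symmetries. Its entries are at most $2\eta^2$, and $\|X\|\le1$.

*Step 3: the spectrum.* Each $\hat n_j$ is conserved. On a sector with occupations $n_j$, we have $\|\sum_j\hat Y_j\|\le5n_0(\eta-n_0)\le5\eta^2/4$. Hence $\|H_0\|\le\eta^4$. If some $n_j\ne1$, then some register holds at least two electrons, and $H_0\ge2\eta^2-5\eta^2/4\ge3$.

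The remaining sector is the tensor product of the registers. No fermionic signs arise in it, since no electron changes register. It splits into two invariant blocks.

- If $o_0$ is occupied, $H_0$ counts the registers whose electron is not in $o_j$. It vanishes on $\Phi$ and is at least 1 on the rest of this block.
- If $o_0$ is empty, $H_0=2+\gamma-S-S^\dagger$, where $S=\sum_t|t+1\rangle\langle t|\otimes U_t$ is unitary. We call this the running block. Its spectrum lies in $[\gamma,5]$.

Thus $H_0\Phi=0$ and $H_0\ge\gamma$ on $\Phi^\perp$. In particular, $A_0=QH_0Q\ge\gamma$ on $\mathcal X$. Every determinant in the running block has rank at most $\mathfrak E$, so this block is also an invariant block of $A_0$.

The doubly excited determinant $\Phi'=X\Phi$ is $|t=0\rangle\otimes\psi_{\rm in}$. We get $E_0=0$, $\vec b=-g\Phi'$ and $\|B\|\le g$. Both $A$ and $A_c$ lie within $2g=2\theta\gamma$ of $A_0$, which proves (b).

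*Step 4: the energy.* Let $\mathcal R\psi=\pm\psi$. The vectors $S^t(|0\rangle\otimes\psi)$, for $0\le t<L$, span an invariant subspace. On it, the eigenvalues of $S$ are the $L$th roots of $\pm1$, and each has weight $1/L$ in $|0\rangle\otimes\psi$. The subspaces for the two signs are orthogonal. Therefore

$$
\langle\Phi'|A_0^{-1}|\Phi'\rangle=(1-p_{\rm acc})G_++p_{\rm acc}G_-,
$$

with

$$
G_+=\frac1L\sum_{k=0}^{L-1}\frac1{\gamma+4\sin^2\frac{\pi k}L},\qquad
G_-=\frac1L\sum_{k=0}^{L-1}\frac1{\gamma+4\sin^2\frac{\pi(2k+1)}{2L}} .
$$

The $k=0$ term contributes $L$ to $G_+$. The bounds in (c) now follow from $\gamma+4\le5$ and the identities

$$
\sum_{k=1}^{L-1}\csc^2\frac{\pi k}L=\frac{L^2-1}3,\qquad
\sum_{k=0}^{L-1}\csc^2\frac{\pi(2k+1)}{2L}=L^2 .
$$

Either LCC matrix equals $A_0^{1/2}(1+\Delta)A_0^{1/2}$ with $\|\Delta\|\le2\theta$. Replacing $A_0$ by it changes the quadratic form above by a relative amount at most $2\theta/(1-2\theta)$. This proves (c).

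*Step 5: the reference.* Let $D$ be any normalized Slater determinant. Write $D=c_0\Phi+D'$ with $D'\perp\Phi$, and put $y=\|D'\|^2$. Its excitation coefficients obey the Plücker relation $c_0c_{ij}^{ab}=\pm(c_i^ac_j^b-c_i^bc_j^a)$. Hence $|c_0\langle\Phi'|D\rangle|\le y/2$, and

$$
|\langle D|X|D\rangle|\le2|c_0\langle\Phi'|D\rangle|+\|D'\|^2\le2y .
$$

It follows that

$$
\langle D|H_W|D\rangle\ge(\gamma-2g)y\ge\gamma y/2,\tag{8}
$$

which proves (a).

*Step 6: the Gaussian basis.* Apply Theorem 2 with $\delta\le g^2/n^2$. The additive constant cancels in Eqs. (1) and (2). The vector $\vec b$ changes by at most $\delta$, and $A$ by at most $2\delta$. The operator $B$ changes by at most $n^2\delta$, since it combines at most $n^4$ operators of unit norm with coefficient vector $-\vec b$. So (b) persists, and $E_{\rm corr}$ changes by

$$
O(g\delta/\gamma+g^2n^2\delta/\gamma^2)=O(\theta g^2).
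$$

Because $G_\pm\ge1/5$, Eq. (7) persists as well.

By Eq. (8), an exact HF minimizer $D$ of the Coulomb Hamiltonian has $y\le4\delta/\gamma$. The overlap $|c_0|$ is the product of the cosines of the principal angles between the two occupied spaces. Thus an orbital rotation within $O(\sqrt{\delta/\gamma})$ of the identity takes $\Phi$ to $D$. This rotation changes $H_W$ by $O(\eta^5\sqrt{\delta/\gamma})$ in norm. For a smaller $\delta$, still inverse polynomial in $n$ and $1/\theta$, the preceding estimate applies with reference $D$. ∎

*Remark 4.* These instances are weakly correlated by the usual measure, since the amplitude vector has norm $O(\theta)$. The rank-$\mathfrak E$ configuration interaction energy solves $E_{\rm CI}=-\vec b^{\,\dagger}(A-E_{\rm CI})^{-1}\vec b$, so it equals $E_{\rm corr}(1+O(\theta^2))$. The classical lower bounds below therefore apply to truncated configuration interaction too.

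## V. Quantum advantage with QLS-LCC

### A. End-to-end gate counts

The explicit route to loading $A$ in Ref. [5] costs $\tilde O(N^2)$ classical operations. As in Ref. [6], one can avoid this by working from the integrals. The following simple, unoptimized bound is enough for our purposes.

**Theorem 4.** Suppose we are given a reference determinant, integrals of magnitude at most $w$, and a lower bound $\gamma$ on the singular values of $A$ (or $A_c$). A quantum algorithm estimates $E_{\rm corr}$ to additive error $\epsilon$, with probability at least $2/3$, using $\tilde O(n^4\lambda^3/(\gamma^2\epsilon))$ gates, where $\lambda=O(n^4w)$. This bound is independent of $\eta$ and $\mathfrak E$.

*Proof.* The Jordan-Wigner transformation writes $H-E_0$ and $B$ as sums of $O(n^4)$ Pauli words with coefficient 1-norm at most $\lambda$. The projector $Q$ is implemented by counting occupied virtual orbitals. We thus block-encode the LCC matrix with $\tilde O(n^4)$ gates, and its inverse on $\mathcal X$ with $\tilde O(n^4\lambda/\gamma)$ gates. The energy

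$$
E_{\rm corr}=-\langle\Phi|(H-E_0)QA^{-1}Q(H-E_0)|\Phi\rangle
$$

is a computational-basis matrix element of an operator with normalization $O(\lambda^2/\gamma)$. Estimating it takes $O(\lambda^2/(\gamma\epsilon))$ calls. ∎

### B. An unconditional separation for LCCSD

Let $\mathsf H$ be the $M\times M$ Walsh-Hadamard matrix, and let $\mathsf Z_1,\dots,\mathsf Z_k$ be unknown diagonal sign matrices. The $k$-fold Forrelation [25] is

$$
f=\langle0|\mathsf H\mathsf Z_1\mathsf H\cdots\mathsf Z_k\mathsf H|0\rangle .
$$

For fixed $k\ge2$, distinguishing $f\ge2^{-5k}$ from $|f|\le2^{-5k-1}$ with error probability at most $1/3$ requires $\Omega((M/\log M)^{1-1/k})$ randomized queries to the signs [19].

**Theorem 5.** For every $\xi>0$, there are a constant $\epsilon>0$ and a family of two-electron LCCSD instances with an HF reference, $A>0$, sparsity $O(1)$ and $\kappa=O(\log^2N)$, with the following properties. Given sparse access to $A$ and to the integrals, estimating $E_{\rm corr}$ to relative error $\epsilon$

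- takes $\tilde O(\log^4N)$ quantum queries and $\mathrm{polylog}(N)$ gates, including state preparation and readout;
- requires $\Omega(N^{1-\xi})$ queries for every bounded-error classical algorithm.

The same separation holds for Coulomb Hamiltonians in Gaussian bases whose centres are supplied by the oracle.

*Proof.* Fix an integer $k\ge2$ with $k>1/\xi$, and put $M=2^{2m-1}$. The Hadamard test for $f$ uses $2m$ qubits and $O(m)$ admissible gates, and has $p_{\rm acc}=(1-f)/2$. Apply Theorem 3 with $\eta=\mathfrak E=2$. Then $L=\Theta(m)$,

$$
N=\binom n2-1=\Theta(M\log^2M),
$$

and $\kappa=O(\log^2N)$. Each gate has at most two nonzero entries per row, so $A$ has sparsity $O(1)$.

Since $G_+-G_-\ge3L/4$ and $G_\pm\le13L/12$, Eq. (7) turns an estimate of relative error $\epsilon$ into an estimate of $f$ with additive error $O(\epsilon+\theta)$. Taking $\epsilon$ and $\theta$ to be small multiples of $2^{-5k}$ solves the Forrelation problem.

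The positions of the nonzero entries of $W$ and $A$ do not depend on the unknown signs, and each entry depends on at most one sign. A classical algorithm therefore needs $\Omega((N/\log^3N)^{1-1/k})$ queries, which is $\Omega(N^{1-\xi})$.

On the quantum side, $A$ has a block encoding with constant normalization, and $\vec b=-g\Phi'$ is a known multiple of a basis vector. The inverse costs $\tilde O(L^2)$ queries and has normalization $O(L^2)$. Since $\langle\Phi'|A^{-1}|\Phi'\rangle=\Omega(1)$, a further factor $O(L^2)$ gives constant relative error.

In the Gaussian realization, only the distances $r_{uv}$ depend on the signs. By Eq. (6), each distance is determined by one entry of $W$, and each entry can be recovered from one distance. Queries to centres and queries to $W$ thus simulate each other with constant overhead, and Theorem 3(d) transfers both bounds. ∎

*Remark 5.* Two features of this result are nearly optimal. Conjugate gradient solves the sparse instances in $\tilde O(N)$ time, so the lower bound is tight up to $N^\xi$. Also, a Chebyshev polynomial of degree $O(\sqrt\kappa\log(1/\epsilon))$ approximates $A^{-1}$ to relative error $\epsilon$. It can be applied to a sparse $\vec b$ with $s^{O(\sqrt\kappa\log(1/\epsilon))}$ classical queries, as in Ref. [13]. At constant sparsity $s$ and constant $\epsilon$, the case $\kappa=o(\log^2N)$ therefore needs only $N^{o(1)}$ queries.

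### C. Growing excitation rank

**Theorem 6.** Consider single-reference LCC instances given by explicit integrals of magnitude at most $\mathrm{poly}(n)$, with smallest singular value at least $1/\mathrm{poly}(n)$ and with $\mathfrak E$ part of the input. The promise problem of deciding whether $E_{\rm corr}\le-2$ or $E_{\rm corr}\ge-1$ is BQP-complete, for both $A$ and $A_c$.

Hardness holds for Coulomb Hamiltonians in Gaussian bases, with $A>0$, $N=2^{\Theta(n)}$ and $\kappa=O(\log^6N)$. It persists when the reference is an exact global HF minimizer.

*Proof.* Membership follows from Theorem 4.

For hardness, take a circuit of Hadamard and Toffoli gates, which are universal [26], with $p_{\rm acc}\le0.1$ or $p_{\rm acc}\ge0.9$. Add idle qubits until their number $n_q\ge6$ is a multiple of three and is at least the gate count. Apply Theorem 3 with $m=3$ and $\eta=\mathfrak E=n_q/3$. Then $n=\Theta(n_q)$, $2^{n_q}\le N\le2^n$, and $\kappa=O(n_q^6)$.

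The bracket in Eq. (7) is at least $0.9L$ in the first case and at most $L/3$ in the second. Put $E_*=0.4g^2L$. For a small constant $\theta$, we get $E_{\rm corr}\le-2E_*$ and $E_{\rm corr}\ge-E_*$, respectively.

Finally, multiply $W$ by the polynomially bounded factor $1/E_*$ before applying Theorem 2. This sets the thresholds to $-2$ and $-1$ and leaves $\kappa$ unchanged. All integrals are polynomially bounded and can be computed to the required precision in polynomial time. ∎

*Remark 6.* Here the quantum cost is polynomial in the length of the input. Unless BQP = BPP, no classical algorithm achieves this. Single-reference LCC is icMRLCC with no active orbitals, so the hardness extends to the latter.

### D. Fixed excitation rank

**Theorem 7.** Fix $\eta\ge\mathfrak E\ge2$ and $\beta>0$. Suppose that a classical algorithm estimates the rank-$\mathfrak E$ LCC energy to relative error $0.1$ in time $O(N^\beta)$, on Coulomb instances with explicit integrals and $\kappa=\mathrm{polylog}(N)$. Then, for every Hadamard-Toffoli circuit with $n_q$ qubits and $\mathrm{poly}(n_q)$ gates, the cases $p_{\rm acc}\le0.1$ and $p_{\rm acc}\ge0.9$ can be distinguished classically in time

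$$
\big(2^{\beta n_q}+2^{O(n_q/\mathfrak E)}\big)\,\mathrm{poly}(n_q).
$$

A quantum computer solves the LCC instances used in this reduction with $N^{O(1/\mathfrak E)}$ gates. The constants in both exponents are absolute.

*Proof.* Apply Theorem 3 with $m=\max(3,\lceil n_q/\mathfrak E\rceil)$. Then $n=2^{n_q/\mathfrak E}\mathrm{poly}(n_q)$, and

$$
2^{n_q}\le N=O(n^{\mathfrak E})=2^{n_q}\mathrm{poly}(n_q).
$$

Thus $\kappa=\mathrm{polylog}(N)$. The instance is written down in time $n^{O(1)}$. As in Theorem 6, the two cases give energies differing by at least a factor of two, which relative error $0.1$ resolves. Theorem 4 gives the quantum cost $n^{O(1)}=N^{O(1/\mathfrak E)}$. ∎

*Remark 7.* Consider the unproved hypothesis that, for every $\beta<1$, polynomial-size circuits on $n_q$ qubits cannot in general be decided classically in time $2^{\beta n_q}$. Under it, for every $\xi>0$ and all sufficiently large fixed $\mathfrak E$, no classical LCC algorithm runs in time $N^{1-\xi}$. Conjugate gradient takes $\tilde O(N^{1+2/\mathfrak E})$ time on these instances. The ratio of the best classical runtime to the quantum runtime is then $N^{1-o(1)}$ as $\mathfrak E\to\infty$, with all input and output costs included.

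## VI. Conclusion

We have shown that QLS-LCC has a worst-case advantage over all classical algorithms, with a Hartree-Fock reference, true Coulomb integrals and a polylogarithmic condition number. For LCCSD with oracle access, the separation is exponential and unconditional, and it nearly attains the runtime ratio anticipated in Ref. [5]. For explicit input and growing excitation rank, the problem is BQP-complete.

The hard instances are spin-polarized and use bases designed for the reduction, in which the nuclei play no essential role. They do not show that any particular molecule is hard in a standard basis. At fixed rank, some departure from ordinary basis refinement is unavoidable: by Theorem 1, bounded $\tau$ and $\varrho$ force $\kappa\ge c\,n_v^{2/3}$, and our instances let both parameters grow. Growing excitation rank is therefore a natural regime in which to seek an exponential advantage for real molecules. Whether the hardness extends to closed-shell systems in standard atom-centred bases remains open.
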